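\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\sm}[1]{\langle #1\rangle}

\begin{document}
\title[Sharp bounds for normal covering numbers]
{Sharp linear bounds for the normal covering numbers of the symmetric
and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma(G)$ be the least number of proper subgroups of $G$ whose
conjugates cover $G$. We prove that $\gamma(S_n)$ and $\gamma(A_n)$ are at
least $(1/6-o(1))n$, and that $\gamma(A_n)\ge(4/15-o(1))n$ for odd $n$.
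Both constants are optimal. This determines the three limits left open by
Eberhard and Mellon and completes the solution of Problem 20.17 of the
Kourovka Notebook. We also prove that the formula for $\gamma(S_n)$
conjectured by Bubboloni, Praeger and Spiga holds exactly for almost all
even $n$, and asymptotically for all even $n$.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{normal covering number} $\gamma(G)$ of a finite non-cyclic group
$G$ is the least number of proper subgroups whose conjugates cover $G$. It
is a lower bound for the number of irreducible factors of an integer
polynomial with Galois group $G$ that has a root modulo every prime but no
rational root.

\subsection*{Previous results}
Bubboloni and Praeger \cite{BP} began the systematic study of $\gamma(S_n)$
and $\gamma(A_n)$. Bubboloni, Praeger and Spiga \cite{BPS13} proved that
both are at least $cn$ for some $c>0$, and in \cite{BPS14} they asked for the
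optimal constants. In \cite{BPS20} they obtained the asymptotic constant
$0.114$ for $S_n$ with $n$ even and for $A_n$ with $n$ odd.

Problem 20.17 of the Kourovka Notebook \cite{K} asks for the upper and lower
limits of $\gamma(S_n)/n$ and $\gamma(A_n)/n$ along the even and the odd
integers. The best previous results are due to Eberhard and Mellon
\cite[Theorem 1.1]{EM}, who found five of the eight limits and bounded the
other three.
\[
\begin{array}{l|c|c|c}
 & \limsup\ \text{\cite{EM}} & \liminf\ \text{\cite{EM}}
 & \liminf\ \text{(this paper)}\\ \hline
S_n,\ n\text{ even} & 1/4 & 1/6 & \\
S_n,\ n\text{ odd}  & 1/2 & \text{in }[1/12,\,1/6] & 1/6\\
A_n,\ n\text{ even} & 1/4 & \text{in }[1/18,\,1/6] & 1/6\\
A_n,\ n\text{ odd}  & 1/3 & \text{in }[1/6,\,4/15] & 4/15
\end{array}
\]

If $n$ is not a prime power and $p_1<p_2$ are its two least prime factors,
then
\begin{equation}\label{eq:upper}
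\gamma(S_n)\le\frac n2\Bigl(1-\frac1{p_1}\Bigr)\Bigl(1-\frac1{p_2}\Bigr)+2
\end{equation}
by \cite[Proposition 3.1]{BPS14}. Bubboloni, Praeger and Spiga conjectured
equality whenever $n\ne p_1p_2$ (see \cite{BPS14} and \cite[18.23]{K}).
Mar\'oti found odd counterexamples. These appear in \cite{BPS20}, where the
even case is raised as an open question. For even $n>36$, Eberhard and
Mellon determined $\gamma(S_n)$ when $n$ is a power of $2$ or twice a prime.
Their results also give $\gamma(S_n)\sim n/6$ when $6\mid n$.

\subsection*{New results}
Our first theorem completes the solution of Problem 20.17.

\begin{theorem}\label{thm:limits}
We have
\[
\liminf_{n\ \mathrm{odd}}\frac{\gamma(S_n)}n=\frac16,\qquad
\liminf_{n\ \mathrm{even}}\frac{\gamma(A_n)}n=\frac16,\qquad
\liminf_{n\ \mathrm{odd}}\frac{\gamma(A_n)}n=\frac4{15}.
\]
Thus $1/6$ is the optimal asymptotic constant in the linear lower bound,
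both for $S_n$ and for $A_n$.
\end{theorem}

\begin{theorem}\label{thm:even}
Let $n$ be even and not a power of $2$, and let $p$ be its least odd prime
factor. Then
\[
\gamma(S_n)=\frac n4\Bigl(1-\frac1p\Bigr)+O\bigl(n^{1/2+o(1)}\bigr).
\]
If $n$ is sufficiently large and $p\le n^{1/5}$, then
$\gamma(S_n)=\frac n4(1-\frac1p)+2$.
\end{theorem}

The even integers with no odd prime factor $p\le n^{1/5}$ have density zero,
so the conjectured formula is exact for almost all even $n$. For
$p>n^{1/5}$ we prove only the asymptotic formula.

Theorem \ref{thm:limits} rests on two results in additive combinatorics. Call
$X\subseteq\{1,\dots,n-1\}$ \emph{symmetric} if $X=n-X$. A \emph{coprime
$k$-composition} of $n$ is an ordered $k$-tuple of positive integers with sum
$n$ and greatest common divisor $1$. It \emph{lies in $X$} if the sum of every
nonempty proper subfamily of its parts belongs to $X$. In the next two
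statements $n\to\infty$ along any sequence, and $X=X_n$ is symmetric.

\begin{theorem}\label{thm:four}
If $o(n^3)$ coprime $4$-compositions of $n$ lie in $X$, then
$|X|\le(2/3+o(1))n$.
\end{theorem}

\begin{theorem}\label{thm:three}
If $n$ is odd and $o(n^2)$ coprime $3$-compositions of $n$ lie in $X$, then
$|X|\le(7/15+o(1))n$.
\end{theorem}

The first bound is attained by the multiples of $2$ or $3$ when $6\mid n$, and
the second by the multiples of $3$ or $5$ when $15\mid n$. In the language of
\cite{EM}, Theorem \ref{thm:four} lowers the density bound for symmetric
coprime-cube-free sets from $5/6$ to the optimal $2/3$. Theorem
\ref{thm:three} confirms the value $7/15$ predicted there for symmetric
coprime-sum-free sets with $n$ odd.

The reduction to additive combinatorics in Section \ref{sec:prelim} is due to
Eberhard and Mellon. It is the only place where the classification of finite
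simple groups is used. Sections \ref{sec:four}, \ref{sec:three} and
\ref{sec:even} are independent of one another.

\section{Preliminaries}\label{sec:prelim}

Write $\Z_d=\Z/d\Z$ and $x_+=\max(x,0)$. Means and probabilities on $\Z_d$ are
uniform. Put
\[
\psi(d)=\prod_{q\mid d}(1-1/q),\qquad \sigma(d)=\sum_{q\mid d}1/q,
\]
where $q$ runs over primes, so that $\psi(d)\ge1-\sigma(d)$.

A \emph{primitive triple} in $\Z_d$ is a triple $(i,j,k)$ with $i+j+k=0$ such
that no prime factor of $d$ divides all of $i,j,k$. If its entries are
nonzero, then exactly one of $\pm(i,j,k)$ is represented by a coprime
$3$-composition of $d$.

\subsection{From groups to sets}
Call a coprime composition of $n$ \emph{exceptional} if it is the cycle type
of an element of a transitive subgroup of $S_n$ not containing $A_n$.

\begin{lemma}[{\cite[Lemmas 3.1 and 3.2]{EM}}]\label{lem:exc}
For $k\in\{3,4\}$ there are at most $n^{k-2+o(1)}$ exceptional
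$k$-compositions of $n$. All but $O(\log^2n)$ of the exceptional
$3$-compositions have two parts of the form $eb_1,eb_2$, where $e,b_1,b_2$ are
positive integers and $b_1+b_2$ is a proper divisor of $n$.
\end{lemma}

\begin{proof}
The types occurring in primitive groups are listed in \cite[Lemma 3.2]{EM},
which is based on \cite{GMPS15,GMPS16}. There are $O(\log^2n)$ of them for
$k=3$ and $O(n)$ for $k=4$.

Suppose a permutation of coprime type preserves a system of blocks of size
$b$, where $1<b<n$. An orbit of $e$ blocks is a union of cycles of lengths
$eb_1,\dots,eb_r$ with $\sum b_i=b$. If $r=1$ for every orbit, then $b$ divides
all cycle lengths. If $r=k$, then $n/b$ does. So some orbit has $2\le r<k$. For
given $b$ and $r$ there are $O((n/b)b^{r-1}n^{k-r-1})=O(n^{k-2})$
possibilities, and $n$ has $n^{o(1)}$ divisors.
\end{proof}

Let $G\in\{S_n,A_n\}$ with $n$ large, and let $\cC$ be a family of $\gamma(G)$
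maximal subgroups whose conjugates cover $G$. Define the symmetric set
\begin{equation}\label{eq:X}
X=\{1\le x<n:\text{no member of $\cC$ leaves a set of size $x$ invariant}\}.
\end{equation}
An intransitive maximal subgroup has two orbits, so
\begin{equation}\label{eq:gammaX}
2\gamma(G)\ge n-1-|X|.
\end{equation}
Let $k=3$ for $S_n$ with $n$ even and for $A_n$ with $n$ odd, and let $k=4$
otherwise. A permutation with $k$ cycles then belongs to $G$, and is odd if
$G=S_n$. Hence \emph{every coprime $k$-composition lying in $X$ is
exceptional}.

By Lemma \ref{lem:exc} and \eqref{eq:gammaX}, Theorems \ref{thm:four} and
\ref{thm:three} therefore give the lower bounds in Theorem \ref{thm:limits}.
The matching upper bounds are those in the table above.

\subsection{Additive tools}
Let $N>1$ have least prime factor $p$, and let $A,B,C\subseteq\Z_N$ be nonempty.
Kneser's theorem gives $|A+B|\ge\min(N,|A|+|B|-N/p)$. Hence
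\begin{equation}\label{eq:kneser}
0\notin A+B+C\quad\Longrightarrow\quad |A|+|B|+|C|\le(1+1/p)N.
\end{equation}
We also use the following result of Green and Ruzsa
\cite[Corollary 6.2]{GR}. If $\delta^2N\ge1$ and $|A|,|B|\ge\delta N$, then at
least $\min(N,|A|+|B|-N/p)-3\delta N$ elements of $\Z_N$ have at least
$\delta^2N$ representations as $a+b$ with $a\in A$ and $b\in B$.

\begin{lemma}\label{lem:coset}
Let $0<\eta<1$, $w\ge2(4/\eta)^3$, and $m=dN$ with $N\ge16/\eta^2$. Suppose that
every prime dividing $m$ but not $d$ exceeds $w$, and let $p$ be the least
prime factor of $N$. For $Y\subseteq\Z_m$ and $i\in\Z_d$, let $y(i)$ be the
density of $Y$ in the class $i$ modulo $d$.

Suppose that $(i,j,k)$ is a primitive triple in $\Z_d$ with
$y(i),y(j),y(k)\ge\eta$. If these three numbers have sum at least $1+1/p+\eta$,
or two of them have sum at least $1+\eta$, then $Y^3$ contains at least $N^2/w$
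primitive triples of $\Z_m$.
\end{lemma}

\begin{proof}
Translate the three classes to $d\Z_m\cong\Z_N$ using representatives with sum
zero. The three parts of $Y$ become sets $A,B,C\subseteq\Z_N$. Put
$\delta=\eta/4$. In the first case, the Green--Ruzsa result shows that at least
$\delta N$ elements of $-C$ have at least $\delta^2N$ representations in $A+B$.
In the second case, each element of the third set belongs to at least $\eta N$
zero-sum triples. So in both cases there are at least
$\delta^3N^2\ge2N^2/w$ zero-sum triples.

If such a triple is not primitive, its entries are all divisible by a prime
$q\mid m$ with $q\nmid d$. There are at most $\sum_{q>w}N^2/q^2\le N^2/w$ such
triples.
\end{proof}

\subsection{A random sum over primes}
Let $I_q$, for $q$ prime, be independent Bernoulli variables with means $1/q$,
and put $\Theta_p=\sum_{q\ge p}I_q/q$. Over the primes $q\ge11$ we have
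$\sum q^{-2}=0.03072\ldots$ and $\sum(q^{-3}-q^{-4})=0.00167\ldots$. Thus
\begin{equation}\label{eq:moments}
\E\Theta_{11}<0.0308,\qquad \operatorname{Var}\Theta_{11}<0.0017,\qquad
\E\Theta_{11}^2<0.00265.
\end{equation}
Cantelli's inequality gives
\begin{equation}\label{eq:cantelli}
\PP(\Theta_{11}\ge s)\le\Phi(s):=\frac{0.0017}{0.0017+(s-0.0308)^2}
\qquad(s\ge0.1).
\end{equation}
On this range $\Phi$ is convex. Also $\Phi(0.1)<0.27$, $\Phi(1/8)<0.161$ and
$\Phi(0.45)<0.01$.

\begin{lemma}\label{lem:small}
For $0<s\le1/8$ we have $\PP(\Theta_5<s)\ge4s/(1-s)$.
\end{lemma}

\begin{proof}
Suppose $s\le1/25$, and take an even integer $y$ with $1/s\le y<1/s+2$. Apply
$(1-1/r)^2\ge(r-2)/r$ to the odd integers $r$ with $5\le r<y$. This shows that
$I_q=0$ for all $5\le q<y$ with probability at least $\sqrt{3/(y-1)}$. The
primes above $y$ contribute less than $1/(2y)\le s/2$ in mean. By independence
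and Markov's inequality,
\[
\PP(\Theta_5<s)\ge\tfrac12\sqrt{3s/(1+s)}\ge4s/(1-s).
\]
The last inequality is equivalent to $3(1-s)^2\ge64s(1+s)$, which holds for
$s\le1/25$.

For $1/25\le s\le1/10$, we require $I_5=I_7=I_{11}=0$ and use
$\E\Theta_{13}<0.023$. This gives the lower bound $\frac{48}{77}(1-0.023/s)$.
For $1/10\le s\le1/8$, we similarly get $\frac{24}{35}(1-\Phi(s))$. Both bounds
are concave and $4s/(1-s)$ is convex, so it suffices to compare at the
endpoints. There the bounds exceed $0.26,\ 0.47$ and $0.5,\ 0.575$
respectively, while $4s/(1-s)$ equals $1/6,\ 4/9$ and $4/9,\ 4/7$.
\end{proof}

\section{Four cycles: proof of Theorem \ref{thm:four}}\label{sec:four}

The starting point is that a typical $m\in X$ makes
$\{b:b\in X,\ m-b\in X\}$ nearly free of primitive triples \emph{modulo $m$}.
If $X$ has density above $2/3$ in $[1,m]$, this set has density above $1/3$.
That is impossible when $m$ has no small prime factor, so $X$ omits such $m$.

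These omissions keep $X$ from filling up residue classes, which in turn
excludes further values of $m$. We continue until all $m$ coprime to $6$, one
third of the integers, are excluded.

\subsection{Admissible functions}
Call $z:\Z_d\to[0,1]$ \emph{admissible} if $z(i)+z(j)+z(k)\le1$ for every
primitive triple with $z(i),z(j),z(k)>0$. We write $\E_u$ for the mean over the
units $u$ of $\Z_d$.

\begin{lemma}\label{lem:adm}
Let $d$ be odd, and let $z$ be admissible with $\E z>1/3$. Put $h=(z-1/3)_+$.
Then $d>1$, and the following hold.
\begin{enumerate}
\item[(a)] There is $c\in\Z_d$ with $\E_u h(c+u)>1/6$.
\item[(b)] Let $p$ be the least prime factor of $d$, and suppose
$\sigma=\sigma(d)\le1/2$. If $z\le1-\frac23g(1-\xi)$, where $0<g\le3/4$ and
$\xi:\Z_d\to[0,1]$, then
\[
g(1-\sigma-4\E\xi)<2(1-g)(\sigma+1/p).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The triple $(0,0,0)$ is primitive in $\Z_1$, so $d>1$.

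(a) Choose $i\in\Z_d$ and $u\in\Z_d^\times$ uniformly and independently, and put
\[
(i_1,i_2,i_3)=(i,\ i+u,\ -2i-u).
\]
(The case $u=1$ is used in \cite{EM}.) This triple is primitive. As $d$ is odd,
each entry is uniform on $\Z_d$. Given any one entry, each of the others is
uniform on a translate of $\Z_d^\times$.

Let $L=\{z=0\}$ and $y=z-\frac13+\frac13 1_L$. Then $y\le h$, and $y=0$ on $L$.
We claim that
\[
y(i_1)+y(i_2)+y(i_3)\le\sum_{r\ne s}1_L(i_r)h(i_s),
\]
the sum being over ordered pairs. If no entry is in $L$, this is admissibility.
If $i_r\in L$, the left side is at most $\sum_{s\ne r}h(i_s)$. Taking
expectations gives
\[
3\E z-1+\PP(L)\le6\,\PP(L)\max_c\E_u h(c+u).
\]
Since $3\E z>1$, (a) follows.

(b) Put $W=\E h$ and $F(t)=\PP(z>t)$. By (a) we have $\max z>1/2$ and
\begin{equation}\label{eq:W}
W>\psi(d)/6\ge(1-\sigma)/6.
\end{equation}
Let $1/3<t<1/2$. The sets $A=\{z>t\}\subseteq B=\{z>1-2t\}$ are nonempty, and
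$A\times A\times B$ contains no primitive triple. Therefore
\[
2F(t)+F(1-2t)\le1+\sigma+1/p.
\]
Indeed, if $B$ contains a unit, apply \eqref{eq:kneser} to
$A,\ A,\ B\cap\Z_d^\times$. Otherwise the left side is at most
$3\sigma\le1+\sigma$.

Now integrate over $1/3<t<1/2$. Since $\int_0^{1/3}(1-F)=\E(\frac13-z)_+<W$, we
obtain
\[
\E\min(h,\tfrac16)<\frac W4+\frac{\sigma+1/p}{12}.
\]
Put $\kappa=\frac23(1-g)\ge\frac16$. The hypothesis gives
$h\le\kappa+\frac23g\xi$, so
\[
h\le\min(h,\kappa)+\tfrac23g\xi\le6\kappa\min(h,\tfrac16)+\tfrac23g\xi.
\]
Taking means, we find $gW<\frac13(1-g)(\sigma+1/p)+\frac23g\,\E\xi$. Combining
this with \eqref{eq:W} proves (b).
\end{proof}

\subsection{Passing to a limit}
Suppose that Theorem \ref{thm:four} is false. Then $|X|\ge(2/3+4\eta)n$ along a
subsequence, for some fixed $\eta>0$. Fix an integer $w\ge2(4/\eta)^3$. Call a
positive integer \emph{smooth} if all its prime factors are at most $w$.

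Let $\Gamma$ be the product of the rings of $q$-adic integers over the primes
$q\le w$, with its Haar probability measure. Almost every $x\in\Gamma$, and in
particular every positive integer, has a finite \emph{smooth part}
$\sm x=\prod_{q\le w}q^{v_q(x)}$.

After passing to a subsequence, $n$ converges in $\Gamma$ to some $\nu$, and the
measures $\frac1n\sum_{m\in X}\delta_{(m/n,\,m)}$ converge weakly on
$[0,1]\times\Gamma$. The limit is dominated by the product of Lebesgue and Haar
measure. So it has a density $f$ with
\[
0\le f\le1,\qquad \iint f\ge\tfrac23+4\eta,\qquad
f(t,x)=f(1-t,\nu-x)\ \text{ a.e.}
\]
Define
\[
T=\Bigl\{t\in(0,1):\int_0^t\!\!\int_\Gamma f\ge\tfrac23t+2\eta\Bigr\}.
\]
By symmetry, the integrals up to $t$ and up to $1-t$ add up to $\iint f$. Hence
\begin{equation}\label{eq:T}
\text{for every $t\in(0,1)$, at least one of $t$ and $1-t$ belongs to $T$.}
\end{equation}

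For $t\in(0,1)$, smooth $d$ and $i\in\Z_d$, let $f_{t,d}(i)$ be the mean of $f$
over $(0,t)\times\{x\equiv i\bmod d\}$. Put
\[
z_{t,d}(i)=\bigl(f_{t,d}(i)+f_{t,d}(-i)-1-2\eta\bigr)_+.
\]
If $t\in T$, then $\E z_{t,d}>1/3$.

\begin{lemma}\label{lem:link}
For almost every $(t,x)$ with $f(t,x)>0$, the function $z_{t,\sm x}$ is
admissible.
\end{lemma}

\begin{proof}
Fix $t$ and a smooth $d$ such that $z=z_{t,d}$ is not admissible, and let
$(i,j,k)$ be a primitive triple witnessing this. Let $J$ be a sufficiently small
open interval about $t$, and let $n$ be large. For an integer $m$ with
$m/n\in J$ and $\sm m=d$, consider
\[
Y_m=\{1\le b<m: b\in X,\ m-b\in X\}\subseteq\Z_m.
\]
Since $d\mid m$, the density of $Y_m$ in the class $i$ modulo $d$ is at least
\[
f_{t,d}(i)+f_{t,d}(-i)-1-\eta=z(i)+\eta.
\]
The same holds for $j$ and $k$, so the three densities have sum above $1+3\eta$.
All prime factors of $m/d$ exceed $w>1/\eta$, so Lemma \ref{lem:coset} applies.
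As $Y_m=-Y_m$, there are at least $(m/d)^2/(2w)\gg n^2$ coprime compositions
$m=a+b+c$ with $a,b,c\in Y_m$.

If also $m\in X$, then each $(a,b,c,n-m)$ is a coprime composition of $n$ lying
in $X$. Indeed, its proper subsums are $a,b,c,m-a,m-b,m-c,m$ and their
complements in $n$. So only $o(n)$ of these $m$ belong to $X$. Hence $f=0$ almost
everywhere on the open set $J\times\{x:\sm x=d\}$. Countably many such sets
cover all $(t,x)$ for which $z_{t,\sm x}$ is not admissible.
\end{proof}

Let $\cA$ be the set of smooth $d$ coprime to $6$ such that $z_{t,d}$ is
admissible for some $t\in T$.

\begin{proposition}\label{prop:empty}
The set $\cA$ is empty.
\end{proposition}

This proves Theorem \ref{thm:four}. Indeed, by Lemma \ref{lem:link} it gives
$f(t,x)=0$ for almost all $t\in T$ and almost all $x$ coprime to $6$. Then
$\int_\Gamma f(t,x)\,dx\le2/3$ for almost all $t\in T$. By symmetry and
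\eqref{eq:T}, the same holds for almost all $t\in(0,1)$, which contradicts
$\iint f>2/3$.

\subsection{Proof of Proposition \ref{prop:empty}}
From now on $x$ is a Haar-random element of $\Gamma$ conditioned to be coprime
to $6$. Let $\Theta_p(x)$ be the sum of $1/q$ over the primes $q$ with
$p\le q\le w$ and $q\mid x$. It is stochastically dominated by $\Theta_p$.

Let $d\in\cA$, witnessed by $t\in T$. By Lemma \ref{lem:adm}, $d>1$. Let $p$ be
the least prime factor of $d$, and put
\[
v(j)=\PP(\sm x\notin\cA\mid x\equiv j\bmod d).
\]
By Lemma \ref{lem:link}, for almost every $s\in T$ the mean of $f(s,\cdot)$ on
the class $i$ modulo $d$ is at most $1-\frac13v(i)$. By symmetry and
\eqref{eq:T}, for almost every $s\notin T$ it is at most $1-\frac13v(\nu-i)$.
Consequently $z_{t,d}\le1-\frac23\tilde v$, where $\tilde v$ is a convex
combination of the four functions $i\mapsto v(\pm i)$ and $i\mapsto v(\nu\pm i)$.

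Translation and reflection of a function $\xi$ preserve both $\E\xi$ and
$\max_c\E_u\xi(c+u)$. Lemma \ref{lem:adm} therefore gives the following.
\emph{If $v\ge g(1-\xi)$, where $0<g\le1$ and $\xi:\Z_d\to[0,1]$, then}
\begin{align}
&1-g+g\max_c\E_u\xi(c+u)>\tfrac14,\label{eq:A}\\
&g\bigl(1-\sigma(d)-4\E\xi\bigr)<2(1-g)\bigl(\sigma(d)+1/p\bigr)
\quad\text{if $g\le\tfrac34$ and $\sigma(d)\le\tfrac12$.}\label{eq:B}
\end{align}

In Steps 2--5 we obtain $g$ and $\xi$ as follows. Let $P\subseteq\{5,7\}$ consist
of primes not dividing $d$, and let $\cB$ be an event not involving the
coordinates in $P$. Suppose that $\cB$ holds whenever $\sm x\in\cA$ and no prime
of $P$ divides $x$. Then we may take
\[
g\le\prod_{q\in P}(1-1/q),\qquad \xi(j)=\PP(\cB\mid x\equiv j\bmod d),
\]
and we have $\E\xi=\PP(\cB)$. The minima below exist because $\sigma$ takes only
finitely many values on smooth numbers.

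\medskip\noindent
\emph{Step 1. Every $d\in\cA$ has $\sigma(d)>1/8$.}

Choose $d\in\cA$ with $s=\sigma(d)$ minimal, and suppose $s\le1/8$. We have
$s>0$, and $\sm x\notin\cA$ whenever $\Theta_5(x)<s$. Conditioning $x$ to lie in a
unit class modulo $d$ only removes the primes dividing $d$ from the sum
$\Theta_5(x)$. So Lemma \ref{lem:small} gives $v(j)\ge g:=4s/(1-s)$ for all units
$j$. Note that $g\le4/7$.

Let $\xi$ be the indicator function of the non-units. Since $\E\xi\le s$ and
$1/p\le s$, inequality \eqref{eq:B} gives $g(1-5s)<4(1-g)s$. This says that
$g<4s/(1-s)$, a contradiction.

\medskip\noindent
\emph{Step 2. Every $d\in\cA$ coprime to $35$ has $\sigma(d)>0.45$.}

Choose such a $d$ with $s=\sigma(d)$ minimal, and suppose $s\le0.45$. By Step 1,
$s>1/8$. Take $P=\{5,7\}$, $g=24/35$ and $\cB=\{\Theta_{11}(x)\ge s\}$. As
$p\ge11$, \eqref{eq:B} and \eqref{eq:cantelli} give
\[
\Phi(s)\ge\PP(\cB)>\frac{11-23s}{48}.
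\]
The right side exceeds $0.169$ at $s=1/8$ and exceeds $0.013$ at $s=0.45$. So it
exceeds $\Phi$ at both endpoints, and by convexity on the whole interval. This
is a contradiction.

\medskip\noindent
\emph{Step 3. Every $d\in\cA$ coprime to $5$ has $\sigma(d)>0.45$.}

Choose such a $d$ with $s=\sigma(d)$ minimal, and suppose $s\le0.45$. By Step 2 we
may take $P=\{5\}$, $g=3/4$ and
\[
\cB=\{7\mid x,\ \Theta_{11}(x)\ge s-1/7\}\cup\{\Theta_{11}(x)>0.45\}.
\]
As $p\ge7$, \eqref{eq:B} gives
\begin{equation}\label{eq:step3}
\PP(\cB)>\frac{19-35s}{84}.
\end{equation}
If $s\le0.175$, the right side exceeds $0.153$, whereas
$\PP(\cB)\le1/7+0.01<0.153$. If $0.175\le s\le0.45$, Markov's inequality gives
\[
\PP(\cB)\le\frac{0.0308}{7s-1}+0.01.
\]
This convex function is below $0.147$ and $0.025$ at the two endpoints, where the
right side of \eqref{eq:step3} exceeds $0.153$ and $0.038$. In both cases we have
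a contradiction.

\medskip
In the last two steps we use \eqref{eq:A}. The quantity $\E_u\xi(c+u)$ is the
probability of $\cB$ given that $x\bmod d$ lies in $c+\Z_d^\times$. Under this
conditioning the events $q\mid x$, for $q\ge5$, remain independent, and each has
probability at most $1/(q-1)$.

\medskip\noindent
\emph{Step 4. No $d\in\cA$ is coprime to $5$.}

Suppose $d\in\cA$ is coprime to $5$. By Step 3 we may take $P=\{5\}$, $g=4/5$ and
$\cB=\{\Theta_{11}(x)>0.3\}$. For $q\ge11$ we have $1/(q-1)\le1.1/q$. So
\eqref{eq:moments} gives
\[
\E_u\xi(c+u)\le\frac{1.21\cdot0.00265}{0.3^2}<\frac1{16}
\]
for every $c$. This contradicts \eqref{eq:A}.

\medskip\noindent
\emph{Step 5. $\cA$ is empty.}

Suppose $d\in\cA$. By Step 4 we may take $P=\varnothing$, $g=1$ and
$\cB=\{5\mid x\}$. Then $\E_u\xi(c+u)\le1/4$ for every $c$, contradicting the strict
inequality \eqref{eq:A}. \qed

\section{Three cycles in odd degree: proof of Theorem \ref{thm:three}}
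\label{sec:three}

We prove an inequality for three functions by adding one prime at a time. The
following lemma is the inductive step.

\begin{lemma}\label{lem:prime}
Let $p\ge5$ be prime, and let $\tau\ge0$ satisfy $1+2\tau+2(1-\tau)/p\le7/5$. Let
$a,b,c:\Z_p\to[0,1]$ satisfy $a(i)+b(j)+c(k)\le7/5$ for every primitive triple
with $a(i),b(j),c(k)>\tau$. Then either $\E a+\E b+\E c\le7/5$, or
\[
\min(\E a,\E b,\E c)\le\tau+\Bigl(\frac35+\tau\Bigr)\frac{p+1}{p(p-3)}.
\]
\end{lemma}

\begin{proof}
Label the functions so that their maxima satisfy $M_a\le M_b\le M_c$. We may
assume that $M_a>\tau$ and $\E a+\E b+\E c>7/5$. Then
$D:=M_a+M_b+M_c-7/5$ is positive. Let $A(x)=|\{i:a(i)>M_a-x\}|$, and define
$B(y)$ and $C(z)$ likewise.

Suppose that $0<x\le M_a-\tau$, that $0<y,z\le M_b-\tau$, and that $x+y+z\le D$.
The three corresponding sets are nonempty and have no zero-sum triple except
possibly $(0,0,0)$. Hence
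\begin{equation}\label{eq:CD}
A(x)+B(y)+C(z)\le p+2.
\end{equation}
Indeed, $A(x)+B(y)\le p+1$, since otherwise every element would have two
representations as a sum from the first two sets. By the Cauchy--Davenport
theorem, their sumset then has at least $A(x)+B(y)-1$ elements. It meets the
negative of the third set in at most one point.

For $L>0$ put $\ell=\min(L,M_a-\tau)$. Choose $L$ maximal subject to
$L\le M_b-\tau$ and $L+\ell/2\le D$.

Let $x$ be uniform on $(0,\ell)$, and put $y=(x+\ell/2)\bmod\ell$ and
$z=L+\ell/2-x-y$. Then $y$ is uniform on $(0,\ell)$ and $z$ is uniform on
$(L-\ell,L)$. So \eqref{eq:CD} gives
\[
\int_0^\ell A+\int_0^\ell B+\int_{L-\ell}^LC\le(p+2)\ell.
\]
Taking instead $x=\ell/2$, $\ell<y<L$ and $z=L-y$ gives
\[
\int_\ell^LB+\int_0^{L-\ell}C\le\bigl(p+2-A(\ell/2)\bigr)(L-\ell).
\]
Now $p\,\E a\le p(M_a-\ell)+\int_0^\ell A$, and similarly for $b$ and $c$ with $L$
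in place of $\ell$. Adding these inequalities, we obtain
\begin{equation}\label{eq:excess}
0<p(D-\ell-L)+2\ell+\bigl(2-A(\ell/2)\bigr)(L-\ell).
\end{equation}

If $L=M_b-\tau$, then $\ell=M_a-\tau$, and the right side is at most
\[
p(M_c+2\tau-7/5)+\ell+L\le p(1+2\tau-7/5)+2(1-\tau)\le0.
\]
So we must have $D=L+\ell/2$. Then \eqref{eq:excess} forces $A(\ell/2)=1$ and
$L>(p/2-1)\ell$. In particular $L>\ell$, so $\ell=M_a-\tau$. It follows that
\[
\tfrac12(p-1)\ell<D\le\ell+\tau+\tfrac35,
\]
whence $\ell<2(\frac35+\tau)/(p-3)$. Finally, $a\le\tau+\ell/2$ except at one point,
so $\E a\le\tau+\ell(p+1)/(2p)$.
\end{proof}

\begin{proposition}\label{prop:three}
Let $d$ be squarefree and coprime to $6$, and let $a,b,c:\Z_d\to[0,1]$. Suppose
that, for every primitive triple with $a(i),b(j),c(k)>0$, these three values have
sum at most $7/5$ and any two of them have sum at most $1$. Then
\[
\E a+\E b+\E c\le7/5\qquad\text{or}\qquad\min(\E a,\E b,\E c)\le\tau_d,
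\]
where $\tau_1=\tau_5=0$, and $\tau_d=0.08$ otherwise.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Suppose that the sum of
the means exceeds $7/5$ and that the least mean, say $\alpha=\E a$, exceeds
$\tau_d$.

Let $p$ be the largest prime factor of $d$, and average $a,b,c$ over the fibres of
$\Z_d\to\Z_p$. Above a primitive triple of $\Z_p$, the three fibre functions
satisfy the hypothesis on $\Z_{d/p}$. By induction, Lemma \ref{lem:prime} applies
to the averages, with $\tau=0$ if $p\le7$ and $\tau=0.08$ if $p\ge11$. It gives
\begin{equation}\label{eq:alpha}
\alpha\le0.36\ \ (p=5),\qquad \alpha\le0.2\ \ (7\le p\le13),\qquad
\alpha\le0.132\ \ (p\ge17).
\end{equation}

If $a(i)>0$, then $b(j)+c(-i-j)\le1$ for all $j$ coprime to $\gcd(i,d)$. So
$\E b+\E c\le2-\psi(\gcd(i,d))$, and hence $\psi(\gcd(i,d))<u:=3/5+\alpha$.
Therefore
\begin{equation}\label{eq:support}
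\alpha\le\PP\bigl(\psi(\gcd(i,d))<u\bigr).
\end{equation}

If $p=5$, then $u<1$, so \eqref{eq:support} gives $\alpha\le1/5$. Then $u\le4/5$, so
\eqref{eq:support} gives $\alpha=0$, a contradiction.

If $7\le p\le13$, then $u\le4/5$. The event in \eqref{eq:support} then requires at
least two of $5,7,11,13$ to divide $\gcd(i,d)$. Its probability is at most
\[
1-\tfrac{576}{1001}\bigl(1+\tfrac14+\tfrac16+\tfrac1{10}+\tfrac1{12}\bigr)
=\tfrac{397}{5005}<0.08,
\]
again a contradiction.

If $p\ge17$, then $0.68\le u\le0.732$. The variable $\psi(\gcd(i,d))$
stochastically dominates $(1-I_5/5)(1-I_7/7)(1-\Theta_{11})$. Condition on $I_5$
and $I_7$, and use the second moment in \eqref{eq:moments}. This gives
\[
u-\frac35\le\frac1{35}+\frac{0.00265}{35}
\left(\frac6{(1-5u/4)^2}+\frac4{(1-7u/6)^2}+\frac{24}{(1-u)^2}\right).
\]
The right side is convex in $u$. It is below $0.074$ at $u=0.68$ and below
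$0.1311$ at $u=0.732$, where the left side equals $0.08$ and $0.132$. So the
inequality fails on the whole interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Fix $0<\eta<1$ and an integer $w\ge2(4/\eta)^3$. Let $d$ be the product of the
primes $q\le w$ dividing $n$. Let $y(i)$ be the density of $X\subseteq\Z_n$ in the
class $i$ modulo $d$, and put $z=(y-\eta)_+$. Then $z(-i)=z(i)$.

The set $X^3$ contains $o(n^2)$ primitive triples, $d$ is bounded, and $n/d$ is
odd. So for large $n$, Lemma \ref{lem:coset} shows the following. On every
primitive triple where $z$ is positive, its three values have sum at most $4/3$,
and any two have sum at most $1$.

If $3\nmid d$, Proposition \ref{prop:three} with $a=b=c=z$ gives $\E z\le7/15$.

If $3\mid d$, let $\alpha$ be the mean of $z$ on the class $0$ modulo $3$, and let
$\beta$ be its common mean on the classes $\pm1$. Apply the proposition on
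$\Z_{d/3}$ to the fibres above $(1,1,1)$. This gives $\beta\le7/15$. Applied to the
fibres above $(0,1,-1)$, it gives $\alpha+2\beta\le7/5$ or
$\min(\alpha,\beta)\le0.08$. In the latter case
\[
\alpha+2\beta\le\max(0.08+14/15,\ 1.16)<7/5.
\]
So again $\E z\le7/15$. Hence $|X|\le(7/15+\eta)n$ for large $n$.
\end{proof}

This completes the proof of Theorem \ref{thm:limits}.

\section{Symmetric groups of even degree: proof of Theorem \ref{thm:even}}
\label{sec:even}

For a finite set $J$ of primes, write $\psi(J)=\prod_{q\in J}(1-1/q)$ and
$\Lambda(J)=-\log\psi(J)$.

\begin{lemma}\label{lem:degree}
Let $p$ be an odd prime, and let $Q$ be a finite set of primes larger than $p$.
Let $R\subseteq Q$ contain each $q\in Q$ independently with probability $1/q$.
Then, for every $J\subseteq Q$,
\[
\Delta:=\PP\bigl(R\cap J\ne\varnothing,\ \psi(R)\le\psi(J)\bigr)\le\psi(J)/p.
\]
\end{lemma}

\begin{proof}
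Let $\mu(Y)$ be the sum of $1/(r(r-1))$ over the primes $r>Y$. For odd $Y\ge3$, the
$i$th prime above $Y$ is at least $Y+3i-2$. It is at least $Y+3i-1$ if $3\nmid Y$.
Since $\frac1{r(r-1)}<\frac13\bigl(\frac1{r-2}-\frac1{r+1}\bigr)$, telescoping gives
\[
\mu(Y)\le\frac1{3(Y-1)},\qquad \mu(p)\le\frac1{3p}.
\]
(For $p=3$, add the terms with $r\le29$ and use $\mu(29)\le1/87$.) It follows that
\[
\E\Lambda(R)\le\frac1{3p},\qquad
\E\Bigl(\frac1{\psi(R)}-1\Bigr)\le e^{1/(3p)}-1\le\frac1{2p}.
\]

Assume $J\ne\varnothing$, and put $\rho=1/\psi(J)-1$. If $\psi(J)\le1/2$, Markov's
inequality gives $\Delta\le1/(2p\rho)\le\psi(J)/p$.

So assume $s=\Lambda(J)<\log2$. Put $q=\min J$, $s'=\Lambda(J\setminus\{q\})$ and
$\Lambda'=\Lambda(R\setminus\{q\})$. Condition on the least element of $R\cap J$,
which contributes at most $\Lambda(\{q\})$ to $\Lambda(R)$. This gives
$\Delta\le(1-\psi(J))\PP(\Lambda'\ge s')$. So it suffices to prove
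\begin{equation}\label{eq:rho}
\rho\,\PP(\Lambda'\ge s')\le1/p.
\end{equation}
If $s'\ge s/2$, Markov's inequality bounds the left side by
\[
\frac{e^s-1}s\cdot\frac2{3p}\le\frac2{3p\log2}<\frac1p.
\]

Otherwise $u:=1-e^{-s'}<1/q\le1/(p+2)$. With $x=(p+1)u$, we have
\[
\rho=\frac{1/(q-1)+u}{1-u}\le\frac{1+x}p.
\]
If $u=0$, we are done. If not, let $Y$ be the least odd integer with $Y-1\ge1/u$,
so that $q<Y<1/u+3$.

By $(1-1/r)^2\ge(r-2)/r$, the set $R\setminus\{q\}$ contains no prime up to $Y$
with probability at least $\frac q{q-1}\sqrt{p/Y}$. Independently, the primes above
$Y$ contribute less than $u\le s'$ to $\Lambda'$ with probability at least
$1-\mu(Y)/u\ge2/3$. Therefore
\[
\PP(\Lambda'<s')^2\ge\frac49\cdot\frac{q^3}{(q-1)^2(q+3)}\cdot pu
\ge\frac49\cdot\frac56\cdot pu\ge\frac x4.
\]
Since $\sqrt x/2\ge x/(1+x)$, we get $\PP(\Lambda'\ge s')\le1/(1+x)$. This proves
\eqref{eq:rho}.
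\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Let $G=S_n$, and let $\cC$ and $X$ be as in \eqref{eq:X}. Let $B$ be the set of odd
elements of $X$. Let $K$ be the set of even elements of
$\{1,\dots,n-1\}\setminus X$, and put $D=|B|-|K|$. By \eqref{eq:gammaX} and
\eqref{eq:upper},
\begin{equation}\label{eq:D}
\gamma(S_n)\ge\frac n4-\frac D2,\qquad D\ge\frac n{2p}-4.
\end{equation}

\emph{The asymptotic formula.}
Consider pairs $(j,k)$ of odd residues modulo $n$ with $\gcd(j,k,n)=1$. Call such
a pair \emph{bad} if $j+k=0$, or if the composition representing
$\pm(j,k,-j-k)$ is exceptional. By Lemma \ref{lem:exc} there are at most
$n^{1+o(1)}$ bad pairs. So the set $E$ of those $j$ that belong to more than
$\sqrt n$ bad pairs has size at most $n^{1/2+o(1)}$.

If $j,k\in B$, $\gcd(j,k,n)=1$, and $(j,k)$ is not bad, then $j+k\in K$ modulo $n$.
Hence, for every $j\in B\setminus E$,
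\begin{equation}\label{eq:deg}
D\le|\{k\in B:\gcd(j,k,n)>1\}|+\sqrt n.
\end{equation}

Let $B'=\{k\in B:p\nmid k\}$. If $B'\subseteq E$, then $D\le n/(2p)+|E|$.

Otherwise choose $j\in B'\setminus E$ with $\psi_j:=\psi(\gcd(j,n))$ maximal. Among
the $k$ counted in \eqref{eq:deg}, at most $\frac n{2p}(1-\psi_j)$ are multiples of
$p$. Apply Lemma \ref{lem:degree} with $Q$ the set of odd prime factors of $n$
other than $p$. It shows that at most $\frac n2(1-\frac1p)\psi_j/p$ of these $k$
lie in $B'\setminus E$. Therefore
\begin{equation}\label{eq:slack}
D\le\frac n{2p}-\frac{n\psi_j}{2p^2}+n^{1/2+o(1)}.
\end{equation}
In both cases $D\le n/(2p)+n^{1/2+o(1)}$. With \eqref{eq:D} and \eqref{eq:upper},
this proves the asymptotic formula.

\medskip
\emph{The intransitive members of $\cC$.}
Now let $p\le n^{1/5}$, with $n$ large. Since $\psi_j\ge\psi(n)=n^{-o(1)}$,
inequality \eqref{eq:slack} would contradict \eqref{eq:D}. Hence $B'\subseteq E$.
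Let $M$ be the number of odd multiples of $p$ in $\{1,\dots,n-1\}\setminus B$. Then
$D=n/(2p)-M+|B'|-|K|$, so \eqref{eq:D} gives
\begin{equation}\label{eq:MK}
M+|K|\le|B'|+4\le n^{1/2+o(1)}.
\end{equation}

Suppose $k\in B'$. Since $p\mid n/2$, we may assume by symmetry that $k<n/2$.
Consider $j=p\ell$, where $\ell<n/(2p)$ is a prime not dividing $n(n-k)$. There are
at least $n^{4/5-o(1)}$ such $j$. Each is odd and coprime to $n-k$, so
$(k,j,n-k-j)$ is a coprime composition.

At most $n^{o(1)}$ of these compositions are exceptional. To see this, use Lemma
\ref{lem:exc}, and suppose that two parts are $eb_1,eb_2$ with $b=b_1+b_2$ a proper
divisor of $n$. They cannot be $j$ and $n-k-j$, since then $e=1$ and $b=n-k>n/2$. So
one of them is $k$, and the divisors $e\mid k$ and $b\mid n$ determine the parts.

For each remaining $j$, either $j\notin B$ or $j+k\in K$. This contradicts
\eqref{eq:MK}. Hence $B'=\varnothing$. Thus $\cC$ contains the stabiliser of a
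$k$-set for each of the $\frac n4(1-\frac1p)$ integers $k<n/2$ coprime to $2p$.

\medskip
\emph{Two further members} (compare \cite[Section 3]{BPS14}).
None of these stabilisers contains an element of type $(n)$, $(2,n-2)$, $(p,n-p)$
or $(4,2,\dots,2)$. Suppose that one proper subgroup $H$ contains all four types.
Then $H$ is transitive, contains an odd permutation, and contains a double
transposition.

By a theorem of Jordan, a primitive group of degree greater than $8$ containing a
double transposition contains the alternating group (see \cite[\S3.3]{DM}). So $H$
is imprimitive, with blocks of some size $b$. For an element of type $(x,n-x)$,
either each cycle is a union of blocks and $b\mid x$, or both cycles meet every
block and $(n/b)\mid x$. Taking $x=2$ and $x=p$ gives $\{b,n/b\}=\{2,p\}$. Then
$n=2p$, a contradiction.

So $\cC$ has at least two further members, and
$\gamma(S_n)\ge\frac n4(1-\frac1p)+2$. Equality follows from \eqref{eq:upper}.
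\end{proof}

\end{document}
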